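# Sets of Divergence for the Localisation Problem with Full Tube Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set on which the spherical Fourier means of a function on $\mathbb R^d$, $d\ge2$, can diverge inside a ball where the function vanishes. For a square-integrable function this set has Lebesgue measure zero. Carbery, Soria and Vargas proved in 2007 that divergence can take place on any tube-null set, and the converse question, whether every set of divergence is tube-null, was left open.

We show that the answer is negative. We construct a compactly supported Hölder continuous function that vanishes on the unit ball, and whose means grow at a polynomial rate on a set having the largest possible tube measure in every sub-ball. The set has Hausdorff dimension $d-1$, the least possible for a set that is not tube-null. The Bochner–Riesz means of all small positive orders diverge on it as well.

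The frequencies of the function are integers of a totally real number field whose degree grows with the radius of summation. All small denominators are controlled by the fact that a nonzero algebraic integer has norm at least one in absolute value.

**Keywords:** Bochner–Riesz means, Diophantine approximation, localisation, totally real fields, tube-null sets.

**AMS Subject Classification:** Primary 42B08; Secondary 28A75, 11J25, 11R80.

## 1 Introduction

We are concerned with the behaviour, as $R\to\infty$, of the spherical means
$$
S_R^\lambda f(x)=\int_{|\xi|<R}\Big(1-\frac{|\xi|^2}{R^2}\Big)^{\lambda}\hat f(\xi)\,e(x\cdot\xi)\,d\xi,\qquad x\in\mathbb R^d, \tag{1.1}
$$
where $e(t)=e^{2\pi it}$ and $f\in L^2(\mathbb R^d)$ vanishes on the open unit ball $\mathbb B$. For $\lambda=0$ these are the partial Fourier integrals, and for $\lambda>0$ the Bochner–Riesz means. In signal processing terms, $S^0_Rf$ on $\mathbb B$ is the ringing that an ideal low-pass filter produces where there is no signal.

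If $d=1$, Riemann's localisation principle gives $S^0_Rf\to0$ everywhere on $\mathbb B$. If $d\ge2$ this fails, but Carbery & Soria (1988) proved that it holds almost everywhere. A set $E\subset\mathbb B$ is called a *set of divergence for the localisation problem* (SDLP) if, for some such $f$, the integrals $S^0_Rf(x)$ diverge at every $x\in E$.

The natural notion of size for this problem involves tubes. A tube of radius $r$ is the open $r$-neighbourhood of a line, and the *tube measure* of $E$ is
$$
\tau(E)=\inf\Big\{\sum_i r_i^{d-1}:\ E\text{ is covered by tubes of radii }r_1,r_2,\dots\Big\}. \tag{1.2}
$$
The set $E$ is *tube-null* if $\tau(E)=0$. Carbery, Soria & Vargas (2007) showed that every tube-null subset of $\mathbb B$ is an SDLP. Whether every SDLP is tube-null is recorded as an open problem in Shmerkin & Suomala (2015) and Pyörälä *et al.* (2020). On the geometric side, Shmerkin & Suomala (2015) constructed sets of dimension $d-1$ that are not tube-null; see also Carbery (2009) and Orponen (2015).

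The question is related to the Mizohata–Takeuchi conjecture, which predicted that weighted $L^2$ norms of free waves are controlled by the line integrals of the weight. Cairo (2025) disproved that conjecture with a logarithmic loss, and Bennett *et al.* (2026) gave further examples. Cairo & Zhang (2025) obtained a power loss for perturbed hypersurfaces. In the work closest to ours, Cairo *et al.* (2026) used algebraic number theory to obtain a power loss for the parabola and then for smooth curved hypersurfaces. These results concern a weighted inequality at one scale. As far as we know, the question about sets of divergence has not been answered.

Our purpose is to answer it. Theorem 2 provides an SDLP $E$ with $\tau(E\cap D)=\tau(D)$ for every open ball $D\subset\mathbb B$, so that coverings by tubes cannot distinguish $E$ from the whole ball. The theorem also excludes the natural weakenings of the question: $f$ may be Hölder continuous, the order $\lambda$ may be positive, and the divergence may occur at a polynomial rate.

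The method follows an idea of Pensky & Sapatinas (2011). To keep many boxcar kernels from resonating with the same frequency, they built the parameters from the real conjugates of an algebraic integer. They bounded the small denominators by the product of conjugates, kept the dependence on the degree explicit, and let the degree grow with the sample size. Integration along a segment is also a boxcar kernel, and we control its resonances in the same way, with degree proportional to $\ln R$.

Three further ideas are borrowed. The function placed at each conjugate is a Riesz product version of the example of Cairo (2025); compare Bennett *et al.* (2026). Fields of bounded root discriminant turn a constant gain into a power, as in OpenAI's disproof of the unit distance conjecture (see Alon *et al.* (2026)) and in Bloom *et al.* (2026). Random translations pass from one scale to divergence, in the tradition of Stein (1961), and the way we use them is close to Carbery (2009) and Shmerkin & Suomala (2015). The power loss in the Mizohata–Takeuchi inequality, which is implicit in Section 5, is due to Cairo *et al.* (2026).

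The paper proceeds as follows. Section 2 collects the facts needed from number theory. Section 3 describes the action of $S_R^\lambda$ on a single beam, and Section 4 identifies the small denominators that arise when beams are superposed. Section 5 constructs the required trigonometric polynomials. Section 6 states the main result, Section 7 discusses it, and Section 8 contains all the proofs.

Throughout, $d\ge2$ is fixed. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $d$.

## 2 Some facts from number theory

Let $K$ be a totally real field of degree $M$, with ring of integers $\mathcal O_K$ and embeddings $\sigma_1,\dots,\sigma_M$. We regard $K$ as a subfield of $\mathbb R$ through $\sigma_1$. The *house* of $\alpha\in K$ is $\max_l|\sigma_l\alpha|$. The map $\iota(\alpha)=(\sigma_1\alpha,\dots,\sigma_M\alpha)$ sends $\mathcal O_K$ onto a lattice of covolume $(\operatorname{disc}K)^{1/2}$, and
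$$
\prod_{l=1}^M|\sigma_l\alpha|\ge1,\qquad \alpha\in\mathcal O_K\setminus\{0\}. \tag{2.1}
$$

We use one deep result, due to Golod & Shafarevich (1964), with the constant of Martinet (1978): *there are totally real fields of arbitrarily large degree $M$ with $\operatorname{disc}K\le1059^M$.* We call such degrees *admissible*, and fix one such field for each of them.

**Lemma 1.** *Let $M$ be admissible and let $K$ be the corresponding field.*

1. *If $\alpha\in\mathcal O_K\setminus\{0\}$ has house at most $H$, then $|\alpha|\ge H^{-M}$.*
2. *A cube $\prod_l[a_l,a_l+1)$ contains at most one point of $\iota(\mathcal O_K)$.*
3. *If $\Omega\subset\mathbb R^M$ is bounded and measurable, some translate of $\iota(\mathcal O_K)$ has at least $33^{-M}|\Omega|$ points in $\Omega$.*

## 3 The spherical means of a beam

Write $z=(z',z_d)\in\mathbb R^{d-1}\times\mathbb R$, and let $e_d$ be the last coordinate vector. Fix a smooth function $\chi$ supported in $[-3,3]^{d-1}$ and equal to $1$ on $[-2,2]^{d-1}$. Fix also a smooth $\phi\ge0$ supported in $[3,4]$ with $\int\phi=1$. For $0<b<1$ and $\zeta\in\mathbb R^d$, the *beam* of width $b$ and frequency $\zeta$ is
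$$
\psi_{b,\zeta}(z)=\psi_b(z)\,e(\zeta\cdot z),\qquad \psi_b(z)=\chi(z'/b)\,\phi(z_d). \tag{3.1}
$$
A beam vanishes near the origin. The next lemma shows that its means are negligible there when $|\zeta|$ is far from $R$, and computes them when $|\zeta|$ is close to $R$.

**Lemma 2.** *Let $0\le\lambda\le1$.*

1. *If $\big||\zeta|-R\big|\ge b^{-2}$ and $z_d<3$, then $|S_R^\lambda\psi_{b,\zeta}(z)|\le Cb^{d+2}$.*
2. *Let $R\ge b^{-4}$, $\big||\zeta|-R\big|\le b^2$ and $|\zeta/R-e_d|\le b^3$. Then, for $|z'|_\infty\le2b$ and $|z_d|\le1$,*
$$
S_R^\lambda\psi_{b,\zeta}(z)=(2/R)^\lambda\,e(\zeta\cdot z)\,\big(a_\lambda(z_d)+O(b)\big),
$$
*where $a_\lambda$ does not depend on $b$, $\zeta$ or $R$, and $|a_\lambda|\ge c$ on $[-1,1]$.*

## 4 Connection with Diophantine approximation

Let $P$ be large, let $|R-P^3|\le P$, and put
$$
Az=(P^2z_1,\,-Pz_d/2)\in\mathbb R^2. \tag{4.1}
$$
For $\gamma=(\alpha,\beta)$ we have $e(Rz_d)\,e(\gamma\cdot Az)=e(\zeta\cdot z)$, where
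$$
\zeta=(P^2\alpha,0,\dots,0,R-P\beta/2). \tag{4.2}
$$
Expanding the square gives
$$
|\zeta|^2-R^2=RP(\alpha^2-\beta)+P\alpha^2(P^3-R)+P^2\beta^2/4.
$$
Hence, if $\alpha$ and $\beta$ are bounded by an absolute constant,
$$
|\zeta|-R=\tfrac12P(\alpha^2-\beta)+O(1/P),\qquad |\zeta/R-e_d|=O(1/P). \tag{4.3}
$$

Now let $F^*$ be a trigonometric polynomial on $\mathbb R^2$, and consider the function $\psi_b(z)e(Rz_d)F^*(Az)$. By Lemma 2 and (4.3), its means near the origin reproduce the part $F$ of $F^*$ whose frequencies lie on the parabola $\beta=\alpha^2$, provided the other frequencies stay away from the parabola.

We want $F^*$ to be uniformly small, and $F$ to be much larger on a set that is hard to cover by tubes. The second property will be certified by a weight $W\ge0$ that correlates with $F$ and has small integrals along lines. Such integrals are governed by the boxcar estimate
$$
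\Big|\int_I e(t\,\gamma\cdot v)\,dt\Big|\le\min\big(|I|,\ |\gamma\cdot v|^{-1}\big), \tag{4.4}
$$
so few frequencies of $W$ may be nearly orthogonal to any given $v$.

Two kinds of small denominators therefore occur, namely $\beta-\alpha^2$ and $\alpha\beta'-\alpha'\beta$. If the frequencies lie in $\mathcal O_K^2$ and have bounded house, Lemma 1 shows that each of these is either zero or at least $C^{-M}$ in modulus. This allows $P$ to be exponential in $M$. A sufficiently large constant gain at each of the $M$ conjugates then becomes a power of $R$.

## 5 Construction of trigonometric polynomials from a field of growing degree

We begin with the function attached to a single conjugate. Put $k=10^{10}$.

**Lemma 3.** *There are an integer $N\ge6$, points $t_1,\dots,t_k\in[0,1]$ at mutual distances greater than $1/N$, and continuous positive definite functions $\varphi_1,\dots,\varphi_k:\mathbb R^2\to[0,1]$ with the following properties.*

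1. *Each $\varphi_i$ is supported in $[-k,k]^2$, and $\varphi_i(0)=1$.*
2. *If $|t-(t_j-t_i)|\le1/N$ for some $j$, then $\varphi_i(t,t^2)\ge1/5$.*
3. *For every real $\nu$, the set $\{t:\varphi_i(t,\nu t)\ne0\}$ is covered by three open intervals of length $12/N$.*

Thus $\varphi_i$ is large on $k$ arcs of the parabola, while a non-vertical line through the origin meets only three pieces of it. Multiplying over the conjugates gives the following statement.

**Theorem 1.** *There is an absolute integer constant $B\ge10^4$ such that, for every admissible $M$, there are trigonometric polynomials $W$ and $F^*(z)=\sum_{\gamma\in\Xi}c_\gamma e(\gamma\cdot z)$ on $\mathbb R^2$ with the following properties.*

1. *$\Xi\subset[-B,B]^2$, $|\Xi|\le B^M$, $|c_\gamma|\le1$, and $\|F^*\|_\infty\le2\cdot5000^{-M}$.*
2. *Each $(\alpha,\beta)\in\Xi$ satisfies either $\beta=\alpha^2$ or $|\beta-\alpha^2|\ge B^{-M}$. The terms of $F^*$ with $\beta=\alpha^2$ form a polynomial $F$ whose coefficients are nonnegative and sum to $1$.*
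3. *$0\le W\le B^M$. For all $z,v\in\mathbb R^2$ with $v_2\neq0$ and every bounded interval $I$,*
$$
\int_IW(z+tv)\,dt\le36^M|I|+B^M/|v_2|.
$$
4. *On every axis-parallel rectangle with both sides at least $B^M$, the average of $W$ is at most $2$ and the average of $W|F|$ is at least $\frac34\,5^{-M}$.*

## 6 Asymptotic lower bounds for the spherical means

For an admissible $M$, define
$$
r=2^{-M},\quad b=(2B)^{-M},\quad P=b^{-(d+4)},\quad J=200^Mb^{1-d},\quad R_{M,i}=P^3+2ib^{-2}\quad(1\le i\le J). \tag{6.1}
$$
Note that $0\le R_{M,i}-P^3\le Pb^2$. With $A$ as in (4.1) and $F$ as in Theorem 1, let
$$
Q=[-b,b]^{d-1}\times[-r,r],\qquad V_M=\{z\in2Q:\ |F(Az)|\ge5^{-M}/8\}. \tag{6.2}
$$
From now on $M\ge M_0$, where $M_0$ is sufficiently large in terms of $d$. For a Borel function $h\ge0$ on $\mathbb R^d$, let $X(h)$ be the supremum of its integrals over lines.

We need three preliminary statements. The first shows that $V_M$ carries a density with small line integrals.

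**Lemma 4.** *There is a smooth probability density $w_M$ such that the closed $P^{-3}$-neighbourhood of its support lies in $V_M$, and*
$$
X(w_M)\le C\,180^Mb^{1-d},\qquad\|\nabla w_M\|_\infty\le CP^{3(d+1)}.
$$

The second replaces a given density by an average of translates of another, at almost no cost in line integrals.

**Lemma 5.** *Let $h$ and $w$ be probability densities with compact supports in $\mathbb B$, where $X(h)<\infty$ and $w$ is smooth. Let $0<\varepsilon<1$, and let the integer $n$ satisfy*
$$
n\ge C_1\varepsilon^{-2}\big(1+X(h)\big)X(w)\ln\big(2+\|\nabla w\|_\infty/\varepsilon\big), \tag{6.3}
$$
*where $C_1$ depends only on $d$. Then there are $y_1,\dots,y_n\in\operatorname{supp}h$ such that $h'=n^{-1}\sum_iw(\cdot-y_i)$ satisfies $X(h')\le X(h)+\varepsilon$.*

The third produces a function whose means are large on prescribed translates of the sets $V_M$. Let $\mathcal M$ be a set of admissible degrees $M\ge M_0$. For each $M\in\mathcal M$, suppose that $y_{M,1},\dots,y_{M,J}\in\mathbb B$ satisfy
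$$
\#\{i:\ |x'-y_{M,i}'|_\infty\le3b\}\le250^M\quad\text{for all }x'\in\mathbb R^{d-1}. \tag{6.4}
$$
Define
$$
f=\sum_{M\in\mathcal M}f_M,\qquad f_M(x)=10^M\sum_{i=1}^Jg_{M,i}(x-y_{M,i}),\qquad g_{M,i}(z)=\psi_b(z)\,e(R_{M,i}z_d)\,F^*(Az). \tag{6.5}
$$
Finally, put
$$
s=\frac{\ln(5/4)}{4(d+4)\ln(2B)},\qquad\text{so that}\qquad P^{4s}=(5/4)^M. \tag{6.6}
$$

**Lemma 6.** *The function $f$ has compact support, vanishes on $\mathbb B$, and is Hölder continuous of order $s$. If $M\in\mathcal M$, $x\in\mathbb B\cap(y_{M,i}+V_M)$, $R=R_{M,i}$ and $0\le\lambda\le s$, then*
$$
R^{-s}|S_R^\lambda f(x)|\ge c\,(32/25)^M-C.
$$

We can now state the main result.

**Theorem 2.** *Let $d\ge2$ and let $s>0$ be given by (6.6). There are a $\sigma$-compact set $E\subset\mathbb B$ and a compactly supported function $f:\mathbb R^d\to\mathbb C$, Hölder continuous of order $s$ and vanishing on $\mathbb B$, with the following properties.*

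1. *For every $x\in E$ and every $0\le\lambda\le s$,*
$$
\limsup_{R\to\infty}R^{-s}|S_R^\lambda f(x)|=\infty.
$$
2. *For every open ball $D\subset\mathbb B$ of radius $\rho$, we have $\tau(E\cap D)=\tau(D)=\rho^{d-1}$.*
3. *$E$ has Hausdorff dimension $d-1$.*

*In particular, $E$ is an SDLP that is not tube-null.*

## 7 Discussion

Theorem 2 shows that the sufficient condition of Carbery, Soria & Vargas (2007) is not necessary in any dimension $d\ge2$. Its two geometric conclusions are optimal. The tube measure of $E\cap D$ cannot exceed that of $D$, and every set of dimension less than $d-1$ is tube-null.

The growing degree is responsible for the positive exponent $s$. Each conjugate contributes a gain that increases with $k$, and a loss that depends on the root discriminant but not on $k$. The small denominators affect only the scale $P$. We used class field towers, in place of the explicit fields of Pensky & Sapatinas (2011), so that $k$ and $B$ could be kept independent of $M$.

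The exponent (6.6) is extremely small, and we have not tried to improve it. We do not know the supremum of the orders $\lambda$ for which localisation can fail on a set of positive tube measure. We have also not obtained a geometric description of all SDLPs, nor treated Fourier series on the torus.

## 8 Proofs

**Proof of Lemma 1.** By (2.1), $H\ge1$ and $1\le|\alpha|H^{M-1}$, which gives part 1. The difference of two lattice points in the cube has all conjugates less than $1$ in modulus, so it is zero by (2.1). For part 3, the average number of points of a translate in $\Omega$ is $|\Omega|(\operatorname{disc}K)^{-1/2}$, and $1059<33^2$. $\square$

**Proof of Lemma 2.** Let $m$ be the multiplier in (1.1), extended by zero. Then
$$
S_R^\lambda\psi_{b,\zeta}(z)=e(\zeta\cdot z)\int m(\zeta+\eta)\,\hat\psi_b(\eta)\,e(\eta\cdot z)\,d\eta. \tag{8.1}
$$
Under the substitution $\eta=(\theta'/b,\theta_d)$ we have $\hat\psi_b(\eta)\,d\eta=\hat\chi(\theta')\hat\phi(\theta_d)\,d\theta$ and $|\eta|\le|\theta|/b$.

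*Part 1.* For $j\le d+2$, the derivatives of $m$ of order $j$ at $\xi$ are $O\big(\big||\xi|-R\big|^{-j}\big)$, uniformly in $\lambda\in[0,1]$. Let $T$ be the Taylor polynomial of degree $d+1$ of $m(\zeta+\cdot)$ at the origin. Then
$$
|m(\zeta+\eta)-T(\eta)|\le C(b^2|\eta|)^{d+2}.
$$
For $|\eta|\le b^{-2}/2$ this is Taylor's theorem, and for larger $\eta$ it follows by bounding each term separately. The contribution of $T$ to (8.1) is a combination of derivatives of $\psi_b$ at $z$, and these vanish since $z_d<3$. The remainder contributes $O(b^{d+2})$.

*Part 2.* Interpret $t_+^0$ as the indicator of $t>0$. Then $m(\zeta+\eta)=(2/R)^\lambda(-\eta_d+\epsilon)_+^\lambda$, where
$$
\epsilon=\frac{R^2-|\zeta|^2}{2R}-\Big(\frac\zeta R-e_d\Big)\cdot\eta-\frac{|\eta|^2}{2R},\qquad|\epsilon|\le2b^2(1+|\theta|)^2.
$$
For $t\neq0$ we have
$$
\big|(t+\epsilon)_+^\lambda-t_+^\lambda\big|\le3|\epsilon|+2|\epsilon/t|^{1/2}.
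$$
Indeed, if $|\epsilon|\le|t|/2$, the mean value theorem bounds the left side by $|\epsilon|(1+2/|t|)$. Otherwise the left side is at most $1+3|\epsilon|$, and $1\le2|\epsilon/t|^{1/2}$.

Since $|\theta_d|^{-1/2}$ is locally integrable, replacing $\epsilon$ by zero in (8.1) causes an error $(2/R)^\lambda O(b)$. As $\chi(z'/b)=1$, we obtain the stated formula with
$$
a_\lambda(t)=\int_0^\infty\theta^\lambda\hat\phi(-\theta)\,e(-\theta t)\,d\theta=\frac{\Gamma(1+\lambda)\,e^{i\pi(1+\lambda)/2}}{(2\pi)^{1+\lambda}}\int\frac{\phi(y)\,dy}{(y-t)^{1+\lambda}}.
$$
The second equality follows by inserting a factor $e^{-\delta\theta}$ and letting $\delta\downarrow0$. For $|t|\le1$ we have $2\le y-t\le5$ on the support of $\phi$, so $|a_\lambda(t)|\ge c$. $\square$

**Proof of Lemma 3.** Choose $t_1,\dots,t_k\in[0,1]$ algebraically independent over $\mathbb Q$. Fix $i$, and put $x_j=t_j-t_i$ for $j\neq i$. These numbers are also algebraically independent. For $\mathbf m=(m_j)_{j\ne i}\in\{-1,0,1\}^{k-1}$, let
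$$
\gamma_{\mathbf m}=(\xi_{\mathbf m},\eta_{\mathbf m})=\sum_{j\ne i}m_j(x_j,x_j^2).
$$
Then
$$
\det(\gamma_{\mathbf m},\gamma_{\mathbf m'})=\sum_{j\ne j'}(m_jm'_{j'}-m'_jm_{j'})\,x_jx_{j'}^2 .
$$
The monomials are distinct. So for nonzero $\mathbf m$ and $\mathbf m'$, the determinant vanishes only if $\mathbf m'=\pm\mathbf m$.

Let $Q_{\mathbf m}=\gamma_{\mathbf m}+(-6/N,6/N)^2$. By continuity, we can choose $N\ge6$ so large that the $t_j$ are more than $1/N$ apart and the following hold for every $i$:

- only $Q_{\mathbf 0}$ contains the origin;
- no line through the origin meets both $Q_{\mathbf m}$ and $Q_{\mathbf m'}$ when $\mathbf m,\mathbf m'\ne\mathbf 0$ and $\mathbf m'\neq\pm\mathbf m$.

With $\Lambda(t)=(1-|t|)_+$, define
$$
\varphi_i(\xi,\eta)=\sum_{\mathbf m}2^{-|\mathbf m|_1}\,\Lambda\Big(\frac{N(\xi-\xi_{\mathbf m})}6\Big)\,\Lambda\Big(\frac{N(\eta-\eta_{\mathbf m})}6\Big).
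$$
Its Fourier transform at $z\in\mathbb R^2$ is the product of two Fejér kernels and
$$
\prod_{j\ne i}\big(1+\cos2\pi(x_jz_1+x_j^2z_2)\big).
$$
This is nonnegative and integrable, so $\varphi_i$ is positive definite and $0\le\varphi_i\le\varphi_i(0)=1$. The support is as claimed, since $|\gamma_{\mathbf m}|_\infty\le k-1$.

If $|t-x_j|\le1/N$, then $|t^2-x_j^2|\le3/N$. The term in which $\mathbf m$ is the $j$th coordinate vector is then at least $\frac12\cdot\frac56\cdot\frac12>\frac15$. For $j=i$, use the term $\mathbf m=\mathbf 0$. This proves part 2.

A line through the origin meets at most three of the squares $Q_{\mathbf m}$, which proves part 3. $\square$

**Proof of Theorem 1.** Let $H=kN^2$ and $B=100H^5$. Let $\Xi$ consist of all $(\alpha,\beta)\in\mathcal O_K^2$ with both houses at most $H$. By Lemma 1(2), $|\Xi|\le(3H)^{2M}$. For $(\alpha,\beta)\in\Xi$, the algebraic integer $\beta-\alpha^2$ has house at most $2H^2$. Lemma 1(1) then gives the dichotomy in part 2.

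*The frequencies on the parabola.* The set $\Omega=\big(\bigcup_j[Nt_j,Nt_j+1)\big)^M$ has volume $k^M$. By Lemma 1(3), there is $p\in\Omega$ for which
$$
U=\{u\in\mathcal O_K:\ p+\iota(u)\in\Omega\}\qquad\text{satisfies}\qquad|U|\ge(k/33)^M\ge10^{8M}.
$$
Let $i(l)$ be the index of the interval containing $p_l$. For $u\in U$, each $\sigma_lu/N$ lies within $1/N$ of some $t_j-t_{i(l)}$. In particular $u$ and $u^2$ have house at most $4N^2$, so $(u,u^2)\in\Xi$. Put
$$
F(z)=|U|^{-1}\sum_{u\in U}e(uz_1+u^2z_2).
$$

*The polynomial $F^*$.* Let $\mathbb G$ be the compact dual of the discrete group $\mathcal O_K^2$, with its Haar probability measure, and let $\Pi=\{(\alpha,\beta)\in\Xi:\beta=\alpha^2\}$. We use a classical interpolation argument; see Rudin (1960).

The sum of two points of a parabola determines the unordered pair. Hence every polynomial $q$ on $\mathbb G$ with spectrum in $\Pi$ satisfies $\|q\|_4^4\le2\|q\|_2^4$. By Hölder's inequality, $\|q\|_2\le\sqrt2\,\|q\|_1$. By the Hahn–Banach theorem, every $a\in\ell^2(\Pi)$ is therefore the restriction to $\Pi$ of $\hat g$, for some $g$ with $\|g\|_{L^\infty(\mathbb G)}\le\sqrt2\,\|a\|_2$.

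Let
$$
\Psi(\alpha,\beta)=\prod_l\Lambda(\sigma_l\alpha/H)\,\Lambda(\sigma_l\beta/H).
$$
This function is positive definite on $\mathcal O_K^2$, is supported in $\Xi$, and equals $1$ at the origin. It is thus the Fourier transform of a probability measure on $\mathbb G$. For $u\in U$ we have $\Psi(u,u^2)\ge(1-4/k)^{2M}\ge2^{-M}$.

Apply the interpolation with $a(u,u^2)=\big(|U|\Psi(u,u^2)\big)^{-1}$ for $u\in U$, and $a=0$ elsewhere on $\Pi$. Set $c_\gamma=\hat g(\gamma)\Psi(\gamma)$. The part of $F^*$ on the parabola is then exactly $F$. Every $z\in\mathbb R^2$ defines the character $\gamma\mapsto e(\gamma\cdot z)$ of $\mathcal O_K^2$, so
$$
\|F^*\|_\infty\le\|g\|_\infty\le\sqrt2\cdot2^M|U|^{-1/2}\le2\cdot5000^{-M}.
$$
Also $|c_\gamma|\le\|g\|_\infty\le1$. Parts 1 and 2 follow.

*The weight.* Define
$$
\Phi(\alpha,\beta)=\prod_{l=1}^M\varphi_{i(l)}\Big(\frac{\sigma_l\alpha}N,\frac{\sigma_l\beta}{N^2}\Big),\qquad W(z)=\sum_{\gamma\in\mathcal O_K^2}\Phi(\gamma)\,e(-\gamma\cdot z).
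$$
By Lemma 3, $\Phi$ is positive definite, takes values in $[0,1]$ and is supported in $\Xi$. Hence $0\le W\le|\Xi|\le B^M$. Moreover,
$$
\Phi(0)=1,\qquad\Phi(u,u^2)\ge5^{-M}\quad(u\in U). \tag{8.2}
$$

Fix $v$ with $v_2\ne0$, and put $\delta=(4H)^{-1}(2H^2)^{-M}$. Call $\gamma\in\Xi$ *resonant* if $|\gamma\cdot v|<\delta|v_2|$. If $\gamma=(\alpha,\beta)$ and $\gamma'=(\alpha',\beta')$ are resonant, the identity
$$
(\alpha\beta'-\alpha'\beta)\,v_2=\alpha\,(\gamma'\cdot v)-\alpha'(\gamma\cdot v)
$$
gives $|\alpha\beta'-\alpha'\beta|<(2H^2)^{-M}$. By Lemma 1(1), $\alpha\beta'=\alpha'\beta$. Similarly, a resonant $(0,\beta)$ has $|\beta|<H^{-M}$, so $\beta=0$. Thus there is a single $\nu\in K$ such that every resonant frequency has the form $(\alpha,\nu\alpha)$.

Suppose that $\Phi(\alpha,\nu\alpha)\ne0$. Lemma 3(3), applied with slope $\sigma_l\nu/N$, confines $\sigma_l\alpha$ to three open intervals of length $12$ that do not depend on $\alpha$. By Lemma 1(2), there are at most $36^M$ such $\alpha$. Now (4.4) yields
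$$
\int_IW(z+tv)\,dt\le36^M|I|+\frac{|\Xi|}{\delta|v_2|}\le36^M|I|+\frac{B^M}{|v_2|}.
$$
This proves part 3.

*The averages.* By (8.2), the constant term of $W$ is $1$, and that of $WF$ is at least $5^{-M}$. In both polynomials the moduli of the coefficients sum to at most $|\Xi|$, and the frequencies have houses at most $2H$. By Lemma 1(1), each nonzero frequency has a coordinate of modulus at least $(2H)^{-M}$.

By (4.4), on a rectangle with sides at least $B^M$ each of the two averages differs from the constant term by at most
$$
|\Xi|\,(2H)^MB^{-M}\le\tfrac14\,5^{-M}.
$$
Since $W|F|\ge\operatorname{Re}(WF)$, part 4 follows. $\square$

**Proof of Lemma 4.** Let $G=\{z\in Q:|F(Az)|\ge5^{-M}/4\}$. The map $A$ sends the uniform distribution on $Q$ to the uniform distribution on a rectangle with sides $2P^2b$ and $Pr$, both at least $B^M$. Since $|F|\le1$, Theorem 1(4) gives
$$
\int_GW(Az)\,dz\ge\Big(\frac34-\frac24\Big)5^{-M}|Q|\ge5^{-M}b^{d-1}r. \tag{8.3}
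$$

Consider a line with unit direction $\omega$, and note that $B^Mb=r$.

- If $|\omega_d|\ge1/2$, the line meets $Q$ in a segment of length at most $4r$. By Theorem 1(3) with $v=A\omega$, the integral of $W\circ A$ over this segment is at most $4\cdot36^Mr+4B^M/P\le8\cdot36^Mr$.
- If $|\omega_d|<1/2$, the segment has length at most $Cb$, so the integral is at most $CB^Mb=Cr$.

By (8.3), the probability density $w$ proportional to $\mathbf 1_G\cdot(W\circ A)$ therefore satisfies $X(w)\le C\,180^Mb^{1-d}$.

Let $w_M$ be the convolution of $w$ with a standard mollifier of radius $P^{-3}$. Then $X(w_M)\le X(w)$ and $\|\nabla w_M\|_\infty\le CP^{3(d+1)}$. The function $F\circ A$ has Lipschitz constant $O(P^2)$, so it changes by $O(1/P)\le5^{-M}/8$ over a distance $2P^{-3}$. Hence the closed $2P^{-3}$-neighbourhood of $G$ lies in $V_M$. $\square$

**Proof of Lemma 5.** Choose the $y_i$ independently with density $h$. For a fixed line $\ell$, the variables $Z_i=\int_\ell w(\cdot-y_i)$ lie in $[0,X(w)]$. Their mean is $\int_\ell w*h\le X(h)$, so their variance is at most $X(w)X(h)$. Bernstein's inequality gives
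$$
\mathbb P\Big(\int_\ell h'>X(h)+\frac\varepsilon2\Big)\le\exp\Big(-\frac{n\varepsilon^2}{8X(w)(1+X(h))}\Big). \tag{8.4}
$$

The function $h'$ is supported in $2\mathbb B$. Each of its nonzero line integrals thus has the form $\int_{-4}^4h'(x+t\omega)\,dt$, with $|x|\le2$ and $|\omega|=1$. This expression is Lipschitz in $(x,\omega)$ with constant $C\|\nabla w\|_\infty$. So there is a deterministic family of at most $(2+\|\nabla w\|_\infty/\varepsilon)^C$ lines that determines $X(h')$ to within $\varepsilon/2$. If $C_1$ is large enough, the probabilities (8.4) for these lines sum to less than $1$. $\square$

**Proof of Lemma 6.** All the $f_M$ are supported in one bounded subset of $\{x_d\ge2\}$. By (4.2), $f_M$ is a linear combination of translated beams of width $b$, with frequencies of size $O(P^3)$. The moduli of its coefficients sum to at most
$$
10^MJB^M\le b^{-d-1}. \tag{8.5}
$$

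*Regularity.* By (6.4) and Theorem 1(1),
$$
\|f_M\|_\infty\le C\,10^M\,250^M\,5000^{-M}=C2^{-M}.
$$
By (8.5), $\|\nabla f_M\|_\infty\le Cb^{-d-1}P^3\le CP^4$. Since $s<1/4$, the Hölder norm of order $s$ of $f_M$ is at most
$$
C2^{-(1-s)M}P^{4s}\le C(3/4)^M.
$$
So the series (6.5) converges in this norm and in $L^1$, and $S_R^\lambda$ may be applied term by term.

*Beams away from the sphere.* Let $x$ and $R=R_{M,i}$ be as in the statement. Consider a beam that belongs to $g_{M',i'}$ and comes from the frequency $(\alpha,\beta)$. Let $\zeta$ be its frequency, and let $b'$ and $P'$ be the parameters attached to $M'$. We claim that $\big||\zeta|-R\big|\ge b'^{-2}$ unless $M'=M$, $i'=i$ and $\beta=\alpha^2$. There are three cases, each of which uses (4.3).

- If $M'\ne M$, then $P'^3/2\le|\zeta|\le2P'^3$ and $P^3\le R\le2P^3$. The numbers $P^3$ and $P'^3$ differ by a factor of at least $8$, so the distance is at least $P'^3/4$.
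- If $M'=M$ and $\beta\neq\alpha^2$, Theorem 1(2) shows that the distance is at least $\frac12PB^{-M}-Pb^2-1\ge b^{-2}$.
- If $M'=M$, $\beta=\alpha^2$ and $i'\ne i$, the distance is at least $2b^{-2}-1$.

The last coordinate of $x-y_{M',i'}$ is less than $2$. By Lemma 2(1) and (8.5), these beams together contribute at most $\sum_{M'}Cb'\le C$ to $S_R^\lambda f(x)$.

*The remaining beams.* Put $z=x-y_{M,i}\in V_M$. By (4.3) and the inequality $1/P\le b^6$, Lemma 2(2) applies to the beams of $g_{M,i}$ with $\beta=\alpha^2$. Their coefficients are those of $F$, so they contribute
$$
10^M(2/R)^\lambda\big[e(Rz_d)\,F(Az)\,a_\lambda(z_d)+O(b)\big].
$$
Since $|F(Az)|\ge5^{-M}/8$, this has modulus at least $c2^MR^{-\lambda}$. Finally, $R^{\lambda+s}\le P^{8s}=(25/16)^M$, and the stated bound follows. $\square$

**Proof of Theorem 2.** Let $\omega_{d-1}$ be the volume of the unit ball of $\mathbb R^{d-1}$. By Fubini's theorem, a density $h$ gives mass at most $\omega_{d-1}t^{d-1}X(h)$ to a tube of radius $t$.

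*Construction inside one ball.* Fix an open ball $D\subset\mathbb B$ with centre $x_0$ and radius $\rho$, a number $0<\varepsilon<1$, and an infinite set $\mathcal N$ of admissible degrees $M\ge M_0$. Put $\rho_0=(1-\varepsilon)\rho$.

The function $(\rho_0^2-|x-x_0|^2)^{-1/2}$, restricted to $|x-x_0|<\rho_0$, has integral $\pi$ over every chord. Its total mass is therefore $\pi\omega_{d-1}\rho_0^{d-1}$. The corresponding probability density $h_0$ satisfies
$$
X(h_0)=\Theta,\qquad\Theta=\big(\omega_{d-1}\rho_0^{d-1}\big)^{-1}.
$$

Set $\kappa_0=\varepsilon\rho/2$. For $j\ge1$, we obtain $h_j$ from $h_{j-1}$ by Lemma 5, with tolerance $2^{-j}\varepsilon\min(1,\Theta)$, and we define a margin $\kappa_j>0$. The choices are as follows.

- For odd $j$, take $M\in\mathcal N$ larger than all degrees used before. Use $w=w_M$ and $n=J$, call the resulting points $y_{M,i}$, and put $\kappa_j=P^{-3}$. By Lemma 4, $J/X(w_M)\ge c(10/9)^M$, while the logarithm in (6.3) grows at most linearly in $M$. So (6.3) holds for large $M$.
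- For even $j$, let $w$ be a standard mollifier of radius $\kappa_j$, and let $n=\lceil\kappa_j^{1-d}\ln^2\kappa_j\rceil$. Since $X(w)\le C\kappa_j^{1-d}$ and $\|\nabla w\|_\infty\le C\kappa_j^{-d-1}$, condition (6.3) holds for small $\kappa_j$.

In both cases we also require the support of $w$ to lie within distance $2^{-j}\min_{m<j}\kappa_m$ of the origin. This again holds for large $M$ or small $\kappa_j$. Consequently, for all $j\ge m\ge0$,
$$
X(h_j)\le(1+\varepsilon)\Theta,\qquad\operatorname{supp}h_j\subset\operatorname{supp}h_m+\kappa_m\overline{\mathbb B}. \tag{8.6}
$$
Taking $m=0$ shows that all the supports stay in one compact subset of $D$, so Lemma 5 remains applicable.

We next verify (6.4) at an odd step. If $|x'-y'_{M,i}|_\infty\le3b$, then $w_M(\cdot-y_{M,i})$ is supported in the prism $\{z:|z'-x'|_\infty\le5b\}$. The mass of $h_j$ on this prism is at most $(10b)^{d-1}X(h_j)$. Hence the number of such $i$ is at most
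$$
J(10b)^{d-1}X(h_j)\le2\Theta\,10^{d-1}\,200^M.
$$
We take $M$ large enough for this to be at most $250^M$.

Let $\mu$ be a weak limit of a subsequence of the probability measures $h_j\,dx$, and let $E_{D,\varepsilon}\subset D$ be its support. Since tubes are open, (8.6) gives $\mu(T)\le(1+\varepsilon)(t/\rho_0)^{d-1}$ for every tube $T$ of radius $t$. Therefore
$$
\tau(E_{D,\varepsilon})\ge\frac{(1-\varepsilon)^{d-1}}{1+\varepsilon}\,\rho^{d-1}. \tag{8.7}
$$

By (8.6), the set $E_{D,\varepsilon}$ lies within distance $\kappa_j$ of $\operatorname{supp}h_j$ for every $j$. For even $j$, it is thus covered by $\lceil\kappa_j^{1-d}\ln^2\kappa_j\rceil$ closed balls of radius $2\kappa_j$. As $\kappa_j\to0$, its Hausdorff dimension is at most $d-1$. For odd $j$, with $M$ the degree used at that step, Lemma 4 gives
$$
E_{D,\varepsilon}\subset\bigcup_{i=1}^J(y_{M,i}+V_M). \tag{8.8}
$$

*Conclusion.* There are countably many pairs $(D,\varepsilon)$ for which $\varepsilon$ and the centre and radius of $D$ are rational. Assign pairwise disjoint infinite sets $\mathcal N$ to these pairs, and carry out the construction for each. Let $E$ be the union of the compact sets $E_{D,\varepsilon}$, let $\mathcal M$ be the set of all degrees used, and define $f$ by (6.5).

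By Lemma 6, $f$ has the required support and regularity. By (8.8), each $x\in E$ lies in a set $y_{M,i}+V_M$ for infinitely many $M\in\mathcal M$. Lemma 6 then gives part 1.

Let $D\subset\mathbb B$ be any open ball, with radius $\rho$. Applying (8.7) to its rational sub-balls and letting $\varepsilon\to0$, we get $\tau(E\cap D)\ge\rho^{d-1}$. Since $D$ lies in one tube of radius $\rho$, we also have $\tau(D)\le\rho^{d-1}$. This proves part 2.

Finally, $E$ is a countable union of sets of dimension at most $d-1$. Every ball lies in a tube of the same radius, so $\tau(E)>0$ forces $E$ to have positive $(d-1)$-dimensional Hausdorff measure. This proves part 3. $\square$
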